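\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\qed}{\hfill$\square$}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of the higher derivatives estimate for the 3D Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} Vasseur proved that the $n$-th derivatives of a smooth solution to the 3D Navier-Stokes equation are locally bounded in $L^p$, $p<4/(n+1)$, in terms of the initial energy, uniformly up to a possible blow-up time. We give an elementary proof, which also yields the weak type bound at $p=4/(n+1)$. It keeps Vasseur's moving frame, and replaces the whole local theory by one energy estimate on the vorticity and a continuity argument. It needs no partial regularity theorem, no estimate on the pressure, and no iteration.

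\section{Introduction}

We consider the Navier-Stokes system for an incompressible fluid filling $\R^3$,
\begin{equation}\label{eq_NS}
\dt u+\Div(u\otimes u)+\nabla P-\Delta u=0,\qquad \Div u=0,
\end{equation}
with an initial value $u^0\in L^2(\R^3)$. The weak solutions of Leray \cite{Leray} and Hopf \cite{Hopf} satisfy, on any time interval $(0,T)$,
\begin{equation}\label{eq_energy}
\sup_{0<t<T}\|u(t)\|_{L^2}\leq \|u^0\|_{L^2},\qquad
\DD(u):=\int_0^T\!\!\int_{\R^3}|\nabla u|^2\,dx\,dt\leq \|u^0\|^2_{L^2}.
\end{equation}
A \emph{smooth solution on $(0,T)$}, $0<T\leq\infty$, will be a solution of (\ref{eq_NS}) which is $C^\infty$ in $(0,T)\times\R^3$ and, as in \cite{V}, obeys (\ref{eq_energy}). It may blow up at either end of the interval. Our purpose is to give a simple proof of the main theorem of Vasseur \cite{V}.

\begin{theo}\label{theo_main}
Let $t_0>0$, let $\Omega\subset(t_0,\infty)\times\R^3$ be bounded and measurable, let $n\geq1$ be an integer, and let $\gamma\geq0$ and $0<p<4/(n+1)$. There is a constant $C$, independent of $u$ and $T$, such that every smooth solution $u$ on $(0,T)$ satisfies
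$$
\|\nabla^n u\|_{L^p(\Omega\cap[(0,T)\times\R^3])}\leq C\left(\|u^0\|_{L^2(\R^3)}^{2(1+\gamma)/p}+1\right).
$$
\end{theo}

In \cite{V} this is stated for $\gamma>0$. We will deduce it from the following weak type bound at the limit exponent.

\begin{theo}\label{theo_weak}
For every integer $n\geq1$ there are constants $C_n$ and $C$, depending only on $n$, such that for every smooth solution $u$ on $(0,T)$ and every $\eps>0$,
$$
\left|\left\{(t,x)\ :\ \eps^2<t<T,\ \ |\nabla^n u(t,x)|>\frac{C_n}{\eps^{n+1}}\right\}\right|\leq C\eps^4\,\DD(u).
$$
\end{theo}

Neither statement is new. Estimates of higher derivatives by the energy go back to Foias, Guillop\'e and Temam \cite{FGT}, who worked with $L^2$ norms in space. For second derivatives, Constantin \cite{Constantin} reached all exponents $p<4/3$ and Lions \cite{Lions} reached $L^{4/3,\infty}$. After \cite{V}, Choi and Vasseur \cite{CV} obtained local weak type bounds at the limit exponent, including for fractional derivatives. Vasseur and Yang \cite{VY} refined these in Lorentz spaces for the derivatives of the vorticity. Theorem \ref{theo_weak} in the above form is contained in the work of Yang \cite{Yang}.

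The four papers \cite{V,CV,VY,Yang} rely on a local regularity result in the spirit of Caffarelli, Kohn and Nirenberg \cite{CKN}, and this result is the hard part of the proof. In \cite{V} it is reduced to the criterion of \cite{V07}, itself proved by De Giorgi's method. The reduction needs the Hardy space bound on $\nabla^2P$ which follows from \cite{CLMS}, and the maximal function of a fractional integral of $\nabla^2P$. It is followed by a bootstrap based on $L^p$ parabolic regularity. In \cite{CV} the De Giorgi iteration is carried out with a new decomposition of the pressure. In \cite{VY} the pressure is removed by passing to the vorticity; the iteration is then performed on an auxiliary localized velocity, and is followed by an induction on the number of derivatives. The paper \cite{Yang} quotes the existing local results.

Our contribution is a direct proof of the local result (Proposition \ref{prop_local}). Its only tools are Sobolev inequalities on a ball and interior $H^k$ regularity for the Laplacian. Here is the heuristic behind it. Let $v$ be a solution with mean zero on the unit ball, and let $e=\int_{B_1}|\nabla v|^2$. Suppose that the vorticity reaches the critical size $\ell^{-2}$ on a ball of radius $\ell$. This forces $e\gtrsim1/\ell$. Such a concentration spreads by diffusion at speed $1/\ell$, and is transported at speed at most $\ell^{-1/2}\|v\|_{L^6}\lesssim (e/\ell)^{1/2}$. Both speeds are bounded by a multiple of $e$, \emph{whatever the value of $\ell$}. So concentrations should be unable to enter a ball whose radius obeys
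$$
R'=1-Le,
$$
with $L$ large. We start this ball from radius zero, so that no initial regularity is required. If $\int e\,dt$ is small, its radius is at least $1/2$ after one unit of time. The proof looks at the first time when a scale invariant $H^m$ norm of the vorticity reaches the value 1 inside the ball. Since $m$ can be taken as large as we wish from the start, there is nothing to bootstrap.

Several ideas are borrowed. The frame moving with the averaged flow, and the passage from local to global, are those of \cite{V}. The use of the vorticity to discard the pressure in this problem comes from \cite{VY}, whose local theorem contains, up to normalizations, the vorticity bound that we prove. A ball whose radius decreases at a time integrable speed is used by Tao \cite{Tao} to propagate a local enstrophy bound from the initial value; there the speed is a multiple of $\|u(t)\|_{L^\infty}$. Playing the dissipation of a high Sobolev norm against a low norm is the mechanism of \cite{FGT}. Finally, taking the distance to the boundary as the local scale and working at the worst point is a classical device from geometric analysis (see Schoen \cite{Schoen}). Our continuity argument needs the solution to be smooth, as it is in Theorem \ref{theo_main}. We do not recover the results of \cite{CV,VY} on weak solutions past a singular time.

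Section \ref{sec_prelim} lists the standard inequalities that we use and proves the energy estimate. Section \ref{sec_flow} sets up the moving frame, and Section \ref{sec_local} contains the continuity argument. The two theorems are proved in Section \ref{sec_global}.

\section{Preliminaries and notations}\label{sec_prelim}

We fix $n\geq1$ and set $m=n+1\geq2$. Unless otherwise stated, constants depend only on $n$. We write $B_r(y)$ for the open ball of center $y$ and radius $r$ in $\R^3$, $B_r=B_r(0)$, and $\|f\|^2_{H^k}=\sum_{|\alpha|\leq k}\|\partial^\alpha f\|^2_{L^2}$.

We use the product, imbedding, interpolation and Sobolev-Poincar\'e inequalities (see \cite{Adams,Evans}):
\begin{align}
\|fg\|_{H^m(B_r)}&\leq C\|f\|_{H^m(B_r)}\|g\|_{H^m(B_r)},\label{eq_product}\\
\|\nabla^n f\|_{L^\infty(B_r)}&\leq C\|f\|_{H^{m+1}(B_r)},\label{eq_imbedding}\\
\|f\|_{H^m(B_r)}&\leq C\|f\|_{L^2(B_r)}^{\frac{1}{m+1}}\|f\|_{H^{m+1}(B_r)}^{\frac{m}{m+1}},\label{eq_interpolation}\\
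\|f\|_{L^6(B_r)}&\leq C\|\nabla f\|_{L^2(B_r)}\qquad\text{if }\textstyle\int_{B_r}f=0.\label{eq_poincare}
\end{align}
If $\Div w=0$, then $-\Delta w=\curl\curl w$, and interior regularity for the Laplacian \cite[Section 6.3.1]{Evans} gives
\begin{equation}\label{eq_elliptic}
\|w\|_{H^{m+1}(B_r)}\leq C\left(\|\curl w\|_{H^m(B_{2r})}+\|w\|_{L^2(B_{2r})}\right).
\end{equation}
These constants also depend on $r$, but only $r=1$ and $r=1/32$ will occur.

Taking the curl of (\ref{eq_NS}) gives the vorticity equation
\begin{equation}\label{eq_vorticity}
\dt\curl u=N(u),\qquad \Div u=0,
\end{equation}
where
$$
N(w)=\Delta\curl w+\curl(w\times\curl w).
$$
We fix a radial, radially nonincreasing function $\psi\in C_c^\infty(B_1)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_{1/2}$, and we set
$$
\langle f,g\rangle=\sum_{|\alpha|\leq m}\int\psi\,\partial^\alpha f\cdot\partial^\alpha g\,dz.
$$
Along a solution $w$ of (\ref{eq_vorticity}) with vorticity $\xi$, the time derivative of $\langle\xi,\xi\rangle$ is $2\langle\xi,N(w)\rangle$. The next lemma bounds this expression. It is a statement about a single vector field.

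\begin{lemm}\label{lemm_energy}
For any $M,K\geq1$ there is $\Lambda>0$ with the following property. If $w\in C^\infty(\overline{B_2})$ is divergence free and $\xi=\curl w$ satisfies
$$
\langle\xi,\xi\rangle=1,\qquad \|\xi\|_{H^m(B_2)}\leq M,
$$
then
$$
2\langle\xi,N(w)\rangle\leq\Lambda\|w\|^2_{L^2(B_2)}-K.
$$
\end{lemm}

\noindent{\bf Proof.} In this proof $C$ depends on $n$ and $M$. Set
$$
a=\|w\|_{L^2(B_2)},\qquad b=\|w\|_{H^m(B_1)},\qquad D=1+\langle\nabla\xi,\nabla\xi\rangle.
$$
Integrating by parts, we have
$$
2\langle\xi,\Delta\xi\rangle=\sum_{|\alpha|\leq m}\int\Delta\psi\,|\partial^\alpha\xi|^2\,dz-2\langle\nabla\xi,\nabla\xi\rangle\leq C-2D.
$$
In the same way, since $\psi^2\leq\psi$ and $D\geq1$, any smooth field $f$ satisfies
$$
\langle\xi,\curl f\rangle=\sum_{|\alpha|\leq m}\int\curl(\psi\,\partial^\alpha\xi)\cdot\partial^\alpha f\,dz\leq C\sqrt D\,\|f\|_{H^m(B_1)}.
$$
We use this last inequality twice. With $f=w\times\xi$ and (\ref{eq_product}), it gives
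$$
2\langle\xi,\curl(w\times\xi)\rangle\leq C\sqrt D\,b\leq D+Cb^2.
$$
With $f=w$, it gives $1\leq C\sqrt D\,b$. In particular $b>0$, and
\begin{equation}\label{eq_b}
2\langle\xi,N(w)\rangle\leq C(1+b^2)-D\leq C(1+b^2)-\frac{1}{Cb^2}.
\end{equation}
On the other hand, (\ref{eq_interpolation}) and (\ref{eq_elliptic}) yield
$$
b\leq Ca^{\frac1{m+1}}(1+a)^{\frac m{m+1}}\leq C(1+a).
$$
So $b$ is small when $a$ is small, and there is $a_0>0$, depending only on $n,M,K$, such that the right-hand side of (\ref{eq_b}) is at most $-K$ whenever $a\leq a_0$. If $a>a_0$, then
$$
2\langle\xi,N(w)\rangle+K\leq C(1+a^2)+K\leq\Lambda a^2,
$$
with $\Lambda=C+(C+K)/a_0^2$.\qed

\section{Blow-up along the averaged flow}\label{sec_flow}

This section follows \cite{V}. Let $u$ be a smooth solution on $(0,T)$, let $0<\eps<\sqrt T$, and put
$$
u_\eps(t,x)=\frac1{|B_1|}\int_{B_1}u(t,x+\eps y)\,dy.
$$
This field is smooth and divergence free, and it is bounded thanks to (\ref{eq_energy}). Hence its flow,
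$$
\partial_\tau X(\tau,t,x)=u_\eps(\tau,X(\tau,t,x)),\qquad X(t,t,x)=x,
$$
is defined and smooth for all $\tau,t\in(0,T)$, and each map $X(\tau,t,\cdot)$ is a volume preserving diffeomorphism of $\R^3$.

Let $Q=[-1,0]\times\overline{B_1}$. For $\eps^2<t<T$ and $x\in\R^3$, we define a smooth field on $Q$ by
$$
v_{t,x}(s,y)=\eps\Big[u\big(\tau,X(\tau,t,x)+\eps y\big)-u_\eps\big(\tau,X(\tau,t,x)\big)\Big],\qquad \tau=t+\eps^2s.
$$
For any smooth field $v$ on $Q$, we write
$$
e_v(s)=\int_{B_1}|\nabla v(s,y)|^2\,dy,\qquad \EE(v)=e_v(0)+\int_{-1}^0e_v(s)\,ds.
$$
The term $e_v(0)$ will let us recover the velocity from the vorticity at the final time.

\begin{lemm}\label{lemm_flow}
Each $v_{t,x}$ solves (\ref{eq_vorticity}) in $Q$ and has mean zero on $B_1$ at every time. Moreover,
\begin{equation}\label{eq_average}
\int_{\eps^2}^T\int_{\R^3}\EE(v_{t,x})\,dx\,dt\leq2|B_1|\,\eps^4\,\DD(u).
\end{equation}
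\end{lemm}

\noindent{\bf Proof.} By construction $v_{t,x}$ is divergence free with mean zero. Let $c=u_\eps(\tau,X(\tau,t,x))$. This vector does not depend on $y$, so $\curl(c\times\curl u)=-(c\cdot\nabla)\curl u$. The chain rule then gives
$$
\partial_s\curl v_{t,x}=\eps^4\big[\dt\curl u+(c\cdot\nabla)\curl u\big]
=\eps^4\big[N(u)-\curl(c\times\curl u)\big]=N(v_{t,x}),
$$
where the brackets are evaluated at $(\tau,X(\tau,t,x)+\eps y)$. Next, fix $s\in[-1,0]$. Since the flow preserves volume,
\begin{align*}
\int_{\R^3}e_{v_{t,x}}(s)\,dx&=\eps^4\int_{B_1}\int_{\R^3}|\nabla u(\tau,X(\tau,t,x)+\eps y)|^2\,dx\,dy\\
&=|B_1|\,\eps^4\,\|\nabla u(t+\eps^2s)\|^2_{L^2(\R^3)}.
\end{align*}
The integral of this quantity over $t\in(\eps^2,T)$ is at most $|B_1|\eps^4\DD(u)$. Taking $s=0$, and then integrating in $s$, we obtain (\ref{eq_average}).\qed

\section{Local study}\label{sec_local}

We now prove the local result.

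\begin{prop}\label{prop_local}
There are constants $\eta>0$ and $C_n>0$, depending only on $n$, such that the following holds. If $v\in C^\infty(Q)$ solves (\ref{eq_vorticity}), has mean zero on $B_1$ at every time, and satisfies $\EE(v)\leq\eta$, then
$$
|\nabla^nv(0,0)|\leq C_n.
$$
\end{prop}

\noindent{\bf Proof.} We write $\omega=\curl v$ and $e=e_v$. The smallness of $\EE(v)$ is used only in Step 4.

\vskip0.2cm\noindent{\bf Step 1: A scale invariant norm of the vorticity.}
For $s\in[-1,0]$, $\ell>0$ and $|y|+2\ell\leq1$, define
$$
G(s,y,\ell)=\sum_{|\alpha|\leq m}\ell^{2|\alpha|+1}\int\psi\Big(\frac{x-y}{\ell}\Big)|\partial^\alpha\omega(s,x)|^2\,dx.
$$
To such a triple we attach the rescaled fields
$$
w(z)=\ell\,v(s,y+\ell z),\qquad \xi(z)=\curl w(z)=\ell^2\omega(s,y+\ell z),\qquad |z|\leq2.
$$
By (\ref{eq_vorticity}) we have $N(w)(z)=\ell^4\partial_s\omega(s,y+\ell z)$. So a change of variables gives
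\begin{equation}\label{eq_Gs}
G=\langle\xi,\xi\rangle,\qquad \ell^2\partial_sG=2\langle\xi,N(w)\rangle.
\end{equation}
Differentiating the definition of $G$ in $\ell$, we find
$$
\ell\,\partial_\ell G=\sum_{|\alpha|\leq m}\int\big[(2|\alpha|+1)\psi-z\cdot\nabla\psi\big]\,|\partial^\alpha\xi|^2\,dz.
$$
Since $z\cdot\nabla\psi\leq0$, it follows that
\begin{equation}\label{eq_Gl}
G\leq\ell\,\partial_\ell G\leq C\|\xi\|^2_{H^m(B_1)}.
\end{equation}
In particular $G$ is nondecreasing in $\ell$. Finally, by H\"older's inequality and (\ref{eq_poincare}), there is a universal constant $C_*$ such that
\begin{equation}\label{eq_w}
\|w\|^2_{L^2(B_2)}\leq C\|w\|^2_{L^6(B_2)}=C\ell\,\|v(s)\|^2_{L^6(B_{2\ell}(y))}\leq C_*\,\ell\,e(s).
\end{equation}

\vskip0.2cm\noindent{\bf Step 2: The moving radius and the first contact.}
Let $L>0$ be a constant, to be chosen in Step 3. For $(s,y)\in Q$ set
$$
R(s)=1+s-L\int_{-1}^se(\sigma)\,d\sigma,\qquad \lambda(s,y)=\frac{R(s)-|y|}{4}.
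$$
Note that $|y|+4\lambda(s,y)=R(s)\leq1$. So we may define
$$
g(s,y)=\begin{cases}G(s,y,\lambda(s,y))&\text{if }\lambda(s,y)>0,\\ 0&\text{otherwise.}\end{cases}
$$
As $v$ is smooth on the compact set $Q$, we have $G=O(\ell^4)$ uniformly in $(s,y)$, with a constant depending on $v$. Therefore $g$ is continuous on $Q$. Also $g(-1,\cdot)=0$, because $R(-1)=0$. We claim that
\begin{equation}\label{eq_claim}
g<1\qquad\text{on }Q.
\end{equation}

Suppose not. Then there are a first time $s\in(-1,0]$ and a point $y$ with $g(s,y)=1$, and $g\leq1$ on $[-1,s]\times\overline{B_1}$. Put $\ell=\lambda(s,y)\in(0,1/4]$, and let $w,\xi$ be the fields attached to $(s,y,\ell)$. Thus $\langle\xi,\xi\rangle=1$.

The bound $g\leq1$ at the neighboring points controls $\xi$ on the whole of $B_2$. Indeed, let $|z|\leq2$ and $y'=y+\ell z$. Then $\lambda(s,y')\geq\ell/2$. Using $\psi=1$ on $B_{1/2}$, and then the monotonicity of $G$, we get
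$$
2^{-2m-1}\|\xi\|^2_{H^m(B_{1/4}(z))}\leq G(s,y',\ell/2)\leq g(s,y')\leq1.
$$
We cover $B_2$ by a fixed number of such balls $B_{1/4}(z)$, and then apply (\ref{eq_Gl}). This gives
\begin{equation}\label{eq_MK}
\|\xi\|_{H^m(B_2)}\leq M,\qquad 1\leq\ell\,\partial_\ell G(s,y,\ell)\leq K,
\end{equation}
with constants $M,K\geq1$ that depend only on $n$. In particular they do not depend on $L$.

\vskip0.2cm\noindent{\bf Step 3: There is no contact.}
Let $\Lambda$ be given by Lemma \ref{lemm_energy} for these $M$ and $K$, and choose $L=4C_*\Lambda$. By (\ref{eq_Gs}), Lemma \ref{lemm_energy} and (\ref{eq_w}),
$$
\ell^2\partial_sG(s,y,\ell)\leq\frac L4\,\ell\,e(s)-K.
$$
Since $\partial_s\lambda=(1-Le(s))/4$, the chain rule and (\ref{eq_MK}) show that the left derivative of $g(\cdot,y)$ at $s$ satisfies
\begin{align*}
\ell^2\partial_sg(s,y)&=\ell^2\partial_sG+\frac\ell4\,(\ell\,\partial_\ell G)-\frac L4\,\ell\,e(s)\,(\ell\,\partial_\ell G)\\
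&\leq\Big(\frac L4\,\ell\,e(s)-K\Big)+\frac K{16}-\frac L4\,\ell\,e(s)<0.
\end{align*}
But $g(\sigma,y)\leq1=g(s,y)$ for $\sigma<s$, so this derivative is nonnegative. This contradiction proves (\ref{eq_claim}).

\vskip0.2cm\noindent{\bf Step 4: Back to the velocity.}
Take $\eta=1/(2L)$. Then $R(0)\geq1/2$, so $\lambda(0,0)\geq1/8$ and
$$
8^{-2m-1}\|\omega(0)\|^2_{H^m(B_{1/16})}\leq G(0,0,1/8)\leq g(0,0)<1.
$$
Moreover $\|v(0)\|^2_{L^2(B_1)}\leq Ce(0)\leq C\eta$ by (\ref{eq_poincare}). From (\ref{eq_imbedding}) and (\ref{eq_elliptic}) with $r=1/32$, we conclude that
$$
|\nabla^nv(0,0)|\leq C\left(\|\omega(0)\|_{H^m(B_{1/16})}+\|v(0)\|_{L^2(B_{1/16})}\right)\leq C_n.
$$
\qed

\section{From local to global}\label{sec_global}

\noindent{\bf Proof of Theorem \ref{theo_weak}.} We may assume $\eps^2<T$, the set being empty otherwise. Let $\eps^2<t<T$ and $x\in\R^3$. Since $n\geq1$,
$$
\nabla^nv_{t,x}(0,0)=\eps^{n+1}\nabla^nu(t,x).
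$$
By Lemma \ref{lemm_flow} and Proposition \ref{prop_local}, the inequality $|\nabla^nu(t,x)|>C_n\eps^{-n-1}$ therefore implies $\EE(v_{t,x})>\eta$. By (\ref{eq_average}) and Chebyshev's inequality, this happens on a set of measure at most $2|B_1|\eta^{-1}\eps^4\DD(u)$.\qed

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{theo_main}.} Set
$$
\Omega_T=\Omega\cap[(0,T)\times\R^3],\qquad q=\frac4{n+1},\qquad \mu_0=C_nt_0^{-(n+1)/2}.
$$
For $\mu\geq\mu_0$, the number $\eps=(C_n/\mu)^{1/(n+1)}$ satisfies $\eps^2\leq t_0$. So Theorem \ref{theo_weak} and (\ref{eq_energy}) give
$$
\big|\Omega_T\cap\{|\nabla^nu|>\mu\}\big|\leq C\mu^{-q}\|u^0\|^2_{L^2}.
$$
For $\mu<\mu_0$ we bound this measure by $|\Omega|$. Since $p<q$,
\begin{align*}
\int_{\Omega_T}|\nabla^nu|^p\,dx\,dt&=p\int_0^\infty\mu^{p-1}\big|\Omega_T\cap\{|\nabla^nu|>\mu\}\big|\,d\mu\\
&\leq|\Omega|\,\mu_0^p+\frac{Cp}{q-p}\,\mu_0^{p-q}\,\|u^0\|^2_{L^2}.
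\end{align*}
Raising to the power $1/p$ gives the theorem for $\gamma=0$, with a constant that depends only on $n$, $p$, $t_0$ and $|\Omega|$. The case $\gamma>0$ follows from $\|u^0\|_{L^2}^{2/p}\leq1+\|u^0\|_{L^2}^{2(1+\gamma)/p}$.\qed

\end{document}
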